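\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}

\title{The $\Gamma$-closure of mechanical Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all $\Gamma$-limits of the action functionals
$$\int_0^1 \big(|u'|^2+V(u)\big)\,dt, \qquad u:[0,1]\to\R^N,$$
as $V$ ranges over the potentials with values in $[0,M]$. For $N\ge2$ they are exactly the lower semicontinuous integrals whose Lagrangian lies between $|v|^2$ and $|v|^2+M$, is even in the velocity $v$, and is a concave function of the squared speed along each ray. The Lagrangian need only be Borel. We also characterize the limits of effective Hamiltonians of periodic potentials. For $N=1$ the closure is smaller, and we describe it by an explicit formula.
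\end{abstract}

\maketitle

\section{Introduction}

This article deals with the limits of the action functionals
\begin{equation}\label{FV}
F_V(u)=\int_0^1\big(|u'(t)|^2+V(u(t))\big)\,dt,\qquad u\in H^1(0,1;\R^N),
\end{equation}
when $V$ oscillates arbitrarily between two given bounds. A number $M>0$ is fixed throughout, and a \emph{potential} is a Borel function $V:\R^N\to[0,M]$. Functionals are extended by $+\infty$ to $C([0,1];\R^N)$, which carries the uniform topology. A sequence $F_n$ $\Gamma$-converges to $F$ if, for every $u$,
\begin{align*}
&\liminf F_n(u_n)\ge F(u)\quad\text{for every sequence } u_n\to u,\\
&\limsup F_n(u_n)\le F(u)\quad\text{for some sequence } u_n\to u;
\end{align*}
see \cite{DM}. For the functionals considered here the $L^2$ topology gives the same notion. The \emph{closure problem} is to find all $\Gamma$-limits of sequences $F_{V_n}$.

It has been known since the work of Buttazzo and Dal Maso \cite{BDM} that the class \eqref{FV} is not closed. For $V_n(x)=V(nx)$ with $V$ periodic, the limit Lagrangian is in general not the kinetic energy plus a potential. Limits can also depend discontinuously on the position; see for instance \cite{BDL}. As far as we recall, the closure problem for \eqref{FV} was raised by Buttazzo, although we cannot point to a printed statement.

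The corresponding problem for metrics is well understood. Acerbi and Buttazzo \cite{AB} showed that limits of Riemannian energies need not be Riemannian. Braides, Buttazzo and Fragal\`a \cite{BBF} proved that smooth isotropic Riemannian metrics are dense among lower semicontinuous symmetric Finsler metrics. Davini \cite{Da} treated Borel metrics, and related density theorems appear in \cite{BCC,DP}. By the principle of Maupertuis, the motions of \eqref{FV} with energy $\lambda$ follow geodesics of $\sqrt{V+\lambda}\,|dx|$, so these theorems describe one energy level at a time. All the levels, however, come from a single function $V$. The closure problem asks how they are tied together.

In periodic homogenization the same question takes the form of a realization problem: which functions can be effective Hamiltonians, in the sense of Lions, Papanicolaou and Varadhan \cite{LPV}, of $\frac14|p|^2-V(x)$? Inverse problems of this kind were studied by Luo, Tran and Yu \cite{LTY}. The standard general restrictions are convexity, evenness and the bounds inherited from $V$; see \cite{Yu} for a recent discussion. The realization results known to us in dimension $N\ge2$, such as \cite{BBF,JTY}, concern homogeneous Hamiltonians, and so again a single level set.

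To state our results, we call a Borel function $L:\R^N\times\R^N\to\R$ \emph{admissible} if, for all $x$ and $v$,
\begin{equation}\label{bounds}
|v|^2\le L(x,v)\le |v|^2+M
\end{equation}
and
\begin{equation}\label{adm}
\left\{
\begin{aligned}
&L(x,-v)=L(x,v),\\
&s\mapsto L(x,\sqrt s\,v)\ \text{ is concave on }[0,\infty).
\end{aligned}
\right.
\end{equation}
The model example is $|v|^2+V(x)$, for which the function of $s$ is affine. We write $F_L(u)=\int_0^1L(u,u')\,dt$ for $u\in H^1$.

Our main result says that \eqref{adm} is the only trace that the structure of \eqref{FV} leaves in the limit.

\begin{theorem}\label{thm main}
Let $N\ge2$ and $F:C([0,1];\R^N)\to[0,\infty]$. The following are equivalent:
\begin{itemize}
\item[(i)] $F$ is the $\Gamma$-limit of $F_{V_n}$ for a sequence of potentials $V_n$;
\item[(ii)] $F$ is the $\Gamma$-limit of $F_{V_n}$ for a sequence of $C^\infty$ potentials $V_n$;
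\item[(iii)] $F$ is lower semicontinuous and $F=F_L$ for an admissible $L$.
\end{itemize}
Moreover, for every admissible $L$, the lower semicontinuous envelope of $F_L$ has these properties.
\end{theorem}

\begin{corollary}\label{cor cont}
Let $N\ge2$ and let $L$ be a continuous function satisfying \eqref{bounds}. Then $F_L$ is a $\Gamma$-limit of functionals \eqref{FV} if and only if $L$ is convex in $v$ and satisfies \eqref{adm}.
\end{corollary}

Thus the direct analogue of the theorem for metrics is false. The Lagrangian $\max\{|v|^2,M\}$ is convex, even and satisfies \eqref{bounds}, but it is not a limit.

We turn to periodic potentials. For an admissible $L$ define the minimal action
\begin{equation}\label{def h}
h_L(T,x,y)=\inf\Big\{\int_0^TL(\gamma,\gamma')\,dt:\ \gamma\in H^1(0,T;\R^N),\ \gamma(0)=x,\ \gamma(T)=y\Big\},
\end{equation}
and write $h_V$ when $L=|v|^2+V(x)$. If $V$ is continuous and $\Z^N$-periodic, the limit
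$$
\overline L_V(v)=\lim_{T\to\infty}\frac{h_V(T,x,x+Tv)}{T}
$$
exists, does not depend on $x$, and is convex \cite[Theorem 15.3]{BD}. Its Legendre transform $\overline H_V$ is the effective Hamiltonian of $\frac14|p|^2-V(x)$.

There is a viscous counterpart. If $V$ is smooth and $R\Z^N$-periodic for some $R>0$, let $\Lambda_V(p)$ be the principal eigenvalue of
\begin{equation}\label{ev}
\tfrac14\,e^{-p\cdot x}\Delta(e^{p\cdot x}\phi)-V\phi=\Lambda_V(p)\,\phi,\qquad \phi>0\ \text{ periodic}.
\end{equation}
This function gives, for example, the minimal speeds $\min_{\lambda>0}(r+\Lambda_V(\lambda e))/\lambda$ of the pulsating fronts of $u_t=\frac14\Delta u+u(r-V-u)$ when $r>M$; see \cite{BHR}.

\begin{theorem}\label{thm per}
Let $N\ge2$ and $H:\R^N\to\R$. The following are equivalent:
\begin{itemize}
\item[a)] $H$ is a locally uniform limit of $\overline H_{V_n}$, where the $V_n$ are smooth $\Z^N$-periodic potentials;
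\item[b)] $H$ is the Legendre transform of a convex admissible function $L=L(v)$;
\item[c)] $\frac14|p|^2-M\le H(p)\le\frac14|p|^2$, and $H$ is a supremum of functions $Q(p)-c$, where $Q$ is a nonnegative quadratic form and $c\in\R$;
\item[d)] $H$ is a locally uniform limit of $\Lambda_{V_n}$, where the $V_n$ are smooth $R_n\Z^N$-periodic potentials, for some $R_n>0$.
\end{itemize}
\end{theorem}

For instance, $\max\{\frac14\|p\|^2,\frac14|p|^2-M\}$ is such a limit for every norm with $\|p\|\le|p|$.

On the line the answer is different.

\begin{theorem}\label{thm 1d}
Let $N=1$. A functional is the $\Gamma$-limit of $F_{V_n}$ for a sequence of potentials if and only if it equals $F_L$ with
\begin{equation}\label{L1d}
L(x,v)=\sup_{\lambda>-V_*(x)}\Big\{2|v|\int\sqrt{\lambda+a}\;dm_x(a)-\lambda\Big\},
\end{equation}
where $V_*:\R\to[0,M]$ is lower semicontinuous and $(m_x)$ is a Borel family of probability measures with $m_x$ supported in $[V_*(x),M]$.
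\end{theorem}

For periodic potentials, \eqref{L1d} reduces to the classical one-dimensional formula; see \cite{BDM,LPV}.

The necessity of \eqref{adm} comes from a rescaling of time. For the eigenvalue \eqref{ev}, property c) is implicit in a variational formula of Nadin \cite{Na}. The main point of Theorems~\ref{thm main} and \ref{thm per} is sufficiency, and it presents two difficulties. One potential has to produce the prescribed cost at all speeds, without opening cheaper routes at any of them. In addition, the values of $L$ on a set of measure zero can be essential, so its coefficients cannot be frozen on small cubes.

Let us stress that Theorem~\ref{thm per} describes a closure. It does not decide which of these functions equal $\overline H_V$ for a single continuous periodic $V$.

\section{Scheme of the proof}

In Section~\ref{sec action} we reduce $\Gamma$-convergence to the convergence of the minimal actions \eqref{def h}. We also recover the limit Lagrangian by differentiating the limit action. This proves that every limit is admissible.

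The converse rests on a geometric reading of \eqref{adm}. Suppose that $V=c$ on a fine zigzag which runs along a segment and is $\kappa$ times as long. A particle that follows the zigzag and advances with mean speed $r$ pays $\kappa^2r^2+c$ per unit time. Condition \eqref{adm} says that on each ray $L$ is touched from above, at every speed, by a parabola of this form.

Given a curve $\gamma$, we therefore add a small, rapid transverse oscillation and obtain a longer curve $z$. We put the value $c$ on $z$ and the value $M$ everywhere else. Cheap channels in an expensive background go back to Hedlund \cite{He}, and adding length by corrugation is the device of Nash and Kuiper \cite{Ku,Nash}.

It remains to exclude shortcuts. For this we construct a map $\Phi$, close to the identity and with Lipschitz constant close to $1$, which sends $z$ back to $\gamma$. It turns any path into one whose $L$-action is at most, up to a factor close to $1$, the action of the original path in the potential. A single map thus gives the lower bound at all energies. The construction occupies Section~\ref{sec constr}, and Theorem~\ref{thm main} is deduced in Section~\ref{sec proof}.

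Since $\Phi$ is the identity away from $\gamma$, the construction can be repeated periodically. This leads to Theorem~\ref{thm per} in Section~\ref{sec per}. Theorem~\ref{thm 1d} is proved in Section~\ref{sec 1d}.

\section{The minimal action}\label{sec action}

Here $N\ge1$ is arbitrary. We begin with the touching parabolas.

\begin{lemma}\label{lemma parabola}
Let $L$ be admissible. There are Borel functions $b,c\ge0$ on $\R^N\times\R^N$, with $b^2+c\le M$ and $b(x,0)=0$, such that
\begin{equation}\label{parabola}
L(x,rv)\le r^2\big(|v|^2+b(x,v)^2\big)+c(x,v)\qquad\forall r\in\R,
\end{equation}
with equality for $r=1$. In particular, $L(x,rv)\le r^2L(x,v)$ for $r\ge1$.
\end{lemma}

\noindent{\bf Proof.}
The function $g(s)=L(x,\sqrt s\,v)-s|v|^2$ is concave on $[0,\infty)$ with values in $[0,M]$, so it is nondecreasing. Let $b^2$ be its right derivative at $1$, and let $c=g(1)-b^2$. Both are Borel in $(x,v)$. By concavity $g(s)\le b^2s+c$, and in particular $c\ge g(0)\ge0$. Taking $s=r^2$ and using evenness gives \eqref{parabola}.
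\qed

\begin{lemma}\label{lemma h}
If $L$ is admissible, then $h=h_L$ is symmetric in $x,y$ and satisfies
\begin{gather}
\frac{|x-y|^2}{T}\le h(T,x,y)\le\frac{|x-y|^2}{T}+MT,\label{h1}\\
h(T+S,x,y)\le h(T,x,w)+h(S,w,y),\label{h2}\\
h(T,x,y)/T\ \text{ is a concave function of } T^{-2}\in(0,\infty).\label{h3}
\end{gather}
If $|T-T'|$, $|x-x'|$ and $|y-y'|$ are at most $\delta$, where $0<\delta<T/3$, then
\begin{equation}\label{h4}
h(T',x',y')\le\frac{T}{T-3\delta}\,h(T,x,y)+4(1+M)\delta .
\end{equation}
\end{lemma}

\noindent{\bf Proof.}
Symmetry, \eqref{h1} and \eqref{h2} are immediate. For \eqref{h3}, note that $h(T,x,y)/T$ is the infimum of $\int_0^1L(u,u'/T)\,dt$ over the curves $u$ from $x$ to $y$. Each of these integrals is concave in $T^{-2}$.

For \eqref{h4}, run a competitor for $h(T,x,y)$ in time $T-3\delta$. By Lemma~\ref{lemma parabola}, its action is multiplied by at most $T/(T-3\delta)$. The remaining time $T'-T+3\delta$ lies in $[2\delta,4\delta]$. We use it to join $x'$ to $x$ and $y$ to $y'$ with speed at most $1$.
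\qed

\medskip
Let $\K$ be the closure of $\{h_L: L\text{ admissible}\}$ under locally uniform convergence on $(0,\infty)\times\R^N\times\R^N$. Its elements have all the properties listed in Lemma~\ref{lemma h}. By \eqref{h1} and \eqref{h4}, $\K$ is locally equicontinuous and is a compact metrizable space. For $h\in\K$ and a continuous curve $u$, set
$$
A_h(u)=\sup\sum_i h\big(t_{i+1}-t_i,\,u(t_i),\,u(t_{i+1})\big),
$$
where the supremum is over the finite partitions $(t_i)$ of $[0,1]$.

\begin{proposition}\label{prop gamma}
If the $L_n$ are admissible and $h_{L_n}\to h$, then $F_{L_n}$ $\Gamma$-converges to $A_h$. In particular, $A_{h_L}$ is the lower semicontinuous envelope of $F_L$.
\end{proposition}

\begin{proposition}\label{prop repr}
For $h\in\K$, the function
\begin{equation}\label{def Lh}
L_h(x,v)=\liminf_{\tau\to0^+}\frac{h(2\tau,\,x-\tau v,\,x+\tau v)}{2\tau}
\end{equation}
is admissible, and $A_h=F_{L_h}$.
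\end{proposition}

\begin{proposition}\label{prop smooth}
Let $V$ be a lower semicontinuous potential. There are smooth potentials $W_j\le V+1/j$, periodic if $V$ is, such that $h_{W_j}\to h_V$.
\end{proposition}

These three statements use standard arguments. Integral representation theorems of the type of Proposition~\ref{prop repr} can be found in \cite{ABV}. We include the proofs, because we need \eqref{adm} to hold at every point.

\medskip\noindent{\bf Proof of Proposition~\ref{prop gamma}.}
Let $u_n\to u$. For every partition,
$$
F_{L_n}(u_n)\ge\sum_i h_{L_n}\big(t_{i+1}-t_i,u_n(t_i),u_n(t_{i+1})\big).
$$
The right side tends to the corresponding sum for $h$ and $u$. Hence $\liminf F_{L_n}(u_n)\ge A_h(u)$.

Now suppose $A_h(u)<\infty$. Join the points $u(i/k)$, $0\le i\le k$, by curves that are optimal for $L_n$ up to $1/n$. The resulting curve $u_{n,k}$ satisfies $\limsup_nF_{L_n}(u_{n,k})\le A_h(u)$. By the Cauchy--Schwarz inequality,
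$$
\|u_{n,k}-u\|_\infty\le\big(F_{L_n}(u_{n,k})/k\big)^{1/2}+\sup_{|t-s|\le1/k}|u(t)-u(s)|.
$$
Letting $k=k(n)\to\infty$ slowly gives the required sequence. The last assertion is the case of a constant sequence.
\qed

\medskip\noindent{\bf Proof of Proposition~\ref{prop repr}.}
Since $h$ is continuous, $\tau$ may be restricted to the rationals in \eqref{def Lh}. So $L_h$ is Borel. It is even and satisfies \eqref{bounds}. For $s>0$, the substitution $\rho=\tau\sqrt s$ gives
$$
L_h(x,\sqrt s\,v)=\liminf_{\rho\to0^+}\frac{\sqrt s}{2\rho}\,h\Big(\frac{2\rho}{\sqrt s},\,x-\rho v,\,x+\rho v\Big).
$$
By \eqref{h3} this is a lower limit of concave functions of $s$, so it is concave on $(0,\infty)$. Applying \eqref{h4} with $T=T'=2\tau$ and $\delta=\tau|w|$, we get $L_h(x,0)\le\liminf_{w\to0}L_h(x,w)$. The concavity therefore extends to $[0,\infty)$.

If $u\notin H^1$, then $A_h(u)=\infty$ by the lower bound in \eqref{h1}. Let $u\in H^1$. For $I=[t,t']\subset[0,1]$ put $\psi(I)=h(t'-t,u(t),u(t'))$. Let $\Psi(I)$ be the supremum of the sums of $\psi$ over the partitions of $I$. By \eqref{h2} these sums increase under refinement, so $\Psi$ is additive. By \eqref{h1},
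$$
0\le\psi(I)\le\Psi(I)\le\int_I(|u'|^2+M)\,dt .
$$
Hence $\Psi(I)=\int_I\ell\,dt$ for some $\ell\in L^1(0,1)$, and $A_h(u)=\int_0^1\ell\,dt$.

For $\eta>0$, let $G_\eta$ be the set of $t$ such that $\Psi(I)-\psi(I)>\eta|I|$ for arbitrarily short intervals $I$ centered at $t$. Given $\eps>0$, choose a partition of $[0,1]$ for which $\sum(\Psi-\psi)<\eps$. The same bound holds for its refinements. Vitali's covering theorem gives finitely many disjoint intervals as above, avoiding the points of the partition, with total length at least half the outer measure of $G_\eta$. They belong to a refinement, so this outer measure is at most $2\eps/\eta$. Thus every $G_\eta$ is null, and
$$
\lim_{\tau\to0^+}\frac{\psi([t-\tau,t+\tau])}{2\tau}=\ell(t)\qquad\text{for a.e. }t.
$$
At a point of differentiability, $u(t\pm\tau)=u(t)\pm\tau u'(t)+o(\tau)$. By \eqref{h4} and \eqref{h1}, the quotient above then differs by $o(1)$ from the one that defines $L_h(u(t),u'(t))$. So $\ell=L_h(u,u')$ a.e.
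\qed

\medskip\noindent{\bf Proof of Proposition~\ref{prop smooth}.}
The Lipschitz potentials $V_j(x)=\inf_y\{V(y)+j|x-y|\}$ increase to $V$. Fix $(T,x,y)$ and let $\gamma_j$ be optimal for $h_{V_j}(T,x,y)$. A subsequence converges uniformly, and weakly in $H^1$, to a curve $\gamma$. For each $i$,
$$
h_V(T,x,y)\ge\lim_jh_{V_j}(T,x,y)\ge\int_0^T\big(|\gamma'|^2+V_i(\gamma)\big)\,dt .
$$
Letting $i\to\infty$ shows that $h_{V_j}\to h_V$ pointwise, and hence in $\K$. We take for $W_j$ a mollification of $V_j$ with $|W_j-V_j|\le1/j$.
\qed

\section{Construction of the approximating potentials}\label{sec constr}

The following proposition is the core of the paper.

\begin{proposition}\label{prop constr}
Let $N\ge2$, let $L$ be admissible, and let $\gamma\in H^1(0,T;\R^N)$ and $\eps>0$. There are a lower semicontinuous potential $V$, a curve $z\in H^1(0,T;\R^N)$ and a Lipschitz map $\Phi:\R^N\to\R^N$ with the following properties.
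\begin{itemize}
\item[a)] $|z-\gamma|\le\eps$ and $|\Phi(x)-x|\le\eps$ everywhere. If $\dist(x,\gamma([0,T]))\ge\eps$, then $V(x)=M$ and $\Phi(x)=x$.
\item[b)] For every measurable $I\subset[0,T]$,
$$
\int_I\big(|z'|^2+V(z)\big)\,dt\le\int_IL(\gamma,\gamma')\,dt+\eps .
$$
\item[c)] For every absolutely continuous curve $\sigma$,
$$
L\big(\Phi\circ\sigma,(\Phi\circ\sigma)'\big)\le(1+\eps)|\sigma'|^2+V(\sigma)\qquad\text{a.e.}
$$
\end{itemize}
\end{proposition}

We will use the classical fact that two curves are tangent at almost all of their common points. The precise form below is proved in Appendix~\ref{app}.

\begin{lemma}\label{lemma tangent}
Let $\alpha$ and $\omega$ be absolutely continuous curves in $\R^d$. For almost every $\tau$ the following holds: whenever $\omega(\tau)=\alpha(t)$ and $\alpha$ is differentiable at $t$, the vector $\omega'(\tau)$ is a real multiple of $\alpha'(t)$.
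\end{lemma}

\noindent{\bf Proof of Proposition~\ref{prop constr}.}
Fix $\eta\in(0,1/2)$ such that
\begin{equation}\label{eta}
(1-\eta)^{-2}\le1+\eps,\qquad \eta\Big(2M+\int_0^TL(\gamma,\gamma')\,dt\Big)\le\eps .
\end{equation}
The set $\gamma([0,T])$ is compact. It has empty interior, because its length is finite and $N\ge2$. By compactness we can fix $\rho\in(0,\eps]$ so small that every point of $\R^N$ lies within distance $\eps/3$ of
$$
Y=\{y:\ \dist(y,\gamma([0,T]))\ge\rho\}.
$$

\medskip\noindent{\it Step 1. Almost flat pieces of $\gamma$.}
Let $D$ be the set of times at which $\gamma'$ exists and is not zero. Let $(e_i)$ be a dense sequence of unit vectors. If $t\in D$, then, since $N\ge2$, there is $i$ with $|\gamma'(t)\cdot e_i|<\eta|\gamma'(t)|$. Hence there is an integer $k$ such that
$$
|(\gamma(s)-\gamma(t))\cdot e_i|\le\eta\,|\gamma(s)-\gamma(t)|\qquad\text{whenever }|s-t|\le1/k .
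$$
Group the points of $D$ according to $i$, $k$ and the interval $[l/k,(l+1)/k]$ that contains them. Taking the closures of the images of these groups, we cover $\gamma(D)$ by compact sets $C_1,C_2,\dots$, with unit vectors $\nu_j$ such that
\begin{equation}\label{flat}
|(x-y)\cdot\nu_j|\le\eta\,|x-y|\qquad\forall x,y\in C_j .
\end{equation}

Put $B_j=C_j\setminus\bigcup_{i<j}C_i$ for $j\ge1$. Put also $B_0=\R^N\setminus\bigcup_jC_j$ and $\nu_0=0$. The sets $B_j$ form a Borel partition of $\R^N$. The image of Lebesgue measure under $\gamma$ is inner regular. So there are finitely many compact sets $K_j\subset B_j$, $0\le j\le J$, such that
$$
E=\gamma^{-1}(K_0\cup\dots\cup K_J)\qquad\text{satisfies}\qquad |[0,T]\setminus E|<\eta .
$$
The $K_j$ are disjoint, so their mutual distances are bounded below by some $d>0$. Choose a smooth compactly supported vector field $\nu$, with $|\nu|\le1$, which equals $\nu_j$ in a neighborhood of $K_j$ for each $j$.

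\medskip\noindent{\it Step 2. The curve $z$.}
With the notation of Lemma~\ref{lemma parabola}, write $b(t)=b(\gamma(t),\gamma'(t))$ and $c(t)=c(\gamma(t),\gamma'(t))$ wherever $\gamma'$ exists. Define
$$
\beta_n(t)=\int_{E\cap[0,t]}b(s)\,\operatorname{sign}(\sin ns)\,ds,\qquad z=\gamma+\beta_n\,\nu(\gamma).
$$
The functions $\beta_n$ are uniformly Lipschitz and tend to $0$ pointwise, hence uniformly. We fix $n$ so large that
\begin{equation}\label{choice n}
\|\beta_n\|_\infty\le\eta\min\{d/2,\rho\},\qquad \big(1+\|\beta_n\|_\infty\|D\nu\|_\infty\big)^2\le1+\eta .
\end{equation}
Then $|z-\gamma|\le\eta\rho\le\eps$. Almost everywhere outside $E$ we have $\beta_n'=0$, so
\begin{equation}\label{off E}
|z'|^2\le(1+\eta)|\gamma'|^2\qquad\text{a.e. outside }E.
\end{equation}

Almost everywhere on $\gamma^{-1}(K_j)$ we have $z'=\gamma'\pm b\,\nu_j$. If $j\ge1$, then \eqref{flat} gives $|\gamma'\cdot\nu_j|\le\eta|\gamma'|$ at every point of differentiability that is not isolated in $\gamma^{-1}(K_j)$. If $j=0$, then $\gamma'=0$ and $b=0$ a.e. on this set. In both cases,
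\begin{equation}\label{on E}
(1-\eta)\big(|\gamma'|^2+b^2\big)\le|z'|^2\le(1+\eta)\big(|\gamma'|^2+b^2\big)\qquad\text{a.e. on }E.
\end{equation}

\medskip\noindent{\it Step 3. The potential.}
By Lusin's theorem there is a compact set $E'\subset E\cap(0,T)$, with $|E\setminus E'|<\eta$, on which $c$ is continuous. We may also require that, at every point of $E'$, both $\gamma$ and $z$ are differentiable and \eqref{on E} holds. Let $Z=z(E')$ and
$$
V(x)=\begin{cases}\min\{c(t):\ t\in E',\ z(t)=x\}&\text{if }x\in Z,\\ M&\text{if }x\notin Z.\end{cases}
$$
Since $E'$ is compact and $0\le c\le M$, this is a lower semicontinuous potential. It equals $M$ on $Y$, because $|z-\gamma|<\rho$.

Recall that $L(\gamma,\gamma')=|\gamma'|^2+b^2+c$. From \eqref{off E} and \eqref{on E} we obtain
$$
|z'|^2+V(z)\le(1+\eta)L(\gamma,\gamma')+M\mathbf 1_{[0,T]\setminus E'}\qquad\text{a.e.}
$$
Together with \eqref{eta}, this proves b).

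\medskip\noindent{\it Step 4. The map $\Phi$.}
We claim that
\begin{equation}\label{expand}
|z(t)-z(s)|\ge(1-\eta)\,|\gamma(t)-\gamma(s)|\qquad\forall s,t\in E.
\end{equation}
Suppose first that $\gamma(t)$ and $\gamma(s)$ lie in the same $K_j$. Then $z(t)-z(s)$ and $\gamma(t)-\gamma(s)$ differ by a multiple of $\nu_j$. For $j=0$ they are equal. For $j\ge1$ we project on $\nu_j^\perp$ and use \eqref{flat}, which gives \eqref{expand} with the better constant $\sqrt{1-\eta^2}$. If the two points lie in different sets $K_j$, their distance is at least $d$, and \eqref{expand} follows from \eqref{choice n}. In the same way, \eqref{choice n} gives
$$
|z(t)-y|\ge(1-\eta)\,|\gamma(t)-y|\qquad\forall t\in E,\ y\in Y.
$$

These two inequalities show that the formulas
$$
\Phi(z(t))=\gamma(t)\quad(t\in E'),\qquad \Phi(y)=y\quad(y\in Y)
$$
define a map on $Z\cup Y$ with Lipschitz constant at most $(1-\eta)^{-1}\le2$. By Kirszbraun's theorem \cite[2.10.43]{Fe}, it extends to $\R^N$ with the same constant. Given $x$, choose $y\in Y$ with $|x-y|\le\eps/3$. Then $|\Phi(x)-x|\le3|x-y|\le\eps$. This completes the proof of a).

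\medskip\noindent{\it Step 5. Proof of c).}
Write $\tilde\sigma=\Phi\circ\sigma$. At almost every time at which $\sigma\notin Z$, the upper bound in \eqref{bounds} gives
$$
L(\tilde\sigma,\tilde\sigma')\le|\tilde\sigma'|^2+M\le(1-\eta)^{-2}|\sigma'|^2+V(\sigma).
$$

For the other times, apply Lemma~\ref{lemma tangent} to the curves $\alpha=(z,\gamma)$ and $\omega=(\sigma,\tilde\sigma)$ in $\R^{2N}$. Let $\tau$ lie outside the exceptional set, with $\sigma(\tau)\in Z$. Choose $t\in E'$ such that $z(t)=\sigma(\tau)$ and $c(t)=V(\sigma(\tau))$. Then $\omega(\tau)=\alpha(t)$, so there is $r\in\R$ with
$$
\sigma'(\tau)=r\,z'(t),\qquad\tilde\sigma'(\tau)=r\,\gamma'(t).
$$
By \eqref{parabola} and \eqref{on E},
\begin{align*}
L(\tilde\sigma(\tau),\tilde\sigma'(\tau))&\le r^2\big(|\gamma'(t)|^2+b(t)^2\big)+c(t)\\
&\le(1-\eta)^{-1}|\sigma'(\tau)|^2+V(\sigma(\tau)).
\end{align*}
In view of \eqref{eta}, c) follows.
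\qed

\section{Proof of the main theorem}\label{sec proof}

\begin{proposition}\label{prop dense}
If $N\ge2$ and $L$ is admissible, there are smooth potentials $V_k$ such that $h_{V_k}\to h_L$.
\end{proposition}

\noindent{\bf Proof.}
Since $\K$ is metrizable, Proposition~\ref{prop smooth} shows that it is enough to find lower semicontinuous $V_k$. Let $(T_i,x_i,y_i)$ be a dense sequence in $(0,\infty)\times\R^N\times\R^N$. Given $k$, choose for each $i\le k$ a competitor for $h_L(T_i,x_i,y_i)$ that is optimal up to $1/k$. Link these $k$ curves by segments into a single curve $\gamma$. Let $V_k$, $z_k$, $\Phi_k$ be given by Proposition~\ref{prop constr} with $\eps=1/k$.

Property c) gives, for all $T,x,y$,
$$
h_L\big(T,\Phi_k(x),\Phi_k(y)\big)\le(1+1/k)\,h_{V_k}(T,x,y).
$$
Property b), on the time interval of the $i$-th curve, gives
$$
h_{V_k}(T_i,x_{i,k},y_{i,k})\le h_L(T_i,x_i,y_i)+2/k\qquad(i\le k),
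$$
where $x_{i,k}$ and $y_{i,k}$ are within $1/k$ of $x_i$ and $y_i$. Any limit point $h\in\K$ of $(h_{V_k})$ therefore satisfies $h\ge h_L$ everywhere and $h\le h_L$ on a dense set. Hence $h=h_L$.
\qed

\medskip\noindent{\bf Proof of Theorem~\ref{thm main}.}
Clearly (ii) implies (i). Assume (i). Along a subsequence, $h_{V_n}$ converges to some $h\in\K$. By Propositions~\ref{prop gamma} and \ref{prop repr}, $F=A_h=F_{L_h}$ with $L_h$ admissible. Since $\Gamma$-limits are lower semicontinuous, (iii) holds.

Now let $L$ be admissible, and take $V_k$ from Proposition~\ref{prop dense}. By Proposition~\ref{prop gamma}, $F_{V_k}$ $\Gamma$-converges to $A_{h_L}$, the lower semicontinuous envelope of $F_L$. This proves the last assertion, and also that (iii) implies (ii).
\qed

\medskip\noindent{\bf Proof of Corollary~\ref{cor cont}.}
For a continuous $L$ satisfying \eqref{bounds}, Tonelli's classical theorem says that $F_L$ is lower semicontinuous if and only if $L$ is convex in $v$. It remains to show that $L$ satisfies \eqref{adm} whenever $F_L=F_{\tilde L}$ with $\tilde L$ admissible.

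Constant curves give $L(\cdot,0)=\tilde L(\cdot,0)$. The curves $x+\min\{t,\tau\}v$ then give
$$
\int_0^\tau(L-\tilde L)(x+tv,v)\,dt=0\qquad\forall\tau\in[0,1].
$$
By Fubini's theorem, $L(\cdot,v)=\tilde L(\cdot,v)$ a.e., for each $v$. Each instance of the conditions \eqref{adm} involves at most three velocities. It therefore holds for $L$ at almost every $x$, and by continuity at every $x$.
\qed

\section{The periodic problem}\label{sec per}

Let $\mathcal C$ be the set of convex admissible functions $L=L(v)$. It is compact for locally uniform convergence, and by \eqref{bounds} the Legendre transform $L\mapsto L^*$ is continuous on it. Hence the functions that satisfy b) in Theorem~\ref{thm per} form a closed set.

\begin{proposition}\label{prop per}
If $N\ge2$, the functions $\overline L_W$, with $W$ a smooth $\Z^N$-periodic potential, form a dense subset of $\mathcal C$.
\end{proposition}

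\noindent{\bf Proof.}
The function $\overline L_W$ satisfies \eqref{bounds} by \eqref{h1}. It is even by the symmetry of $h_W$, periodicity and \eqref{h4}. For $s>0$,
$$
\overline L_W(\sqrt s\,v)=\lim_{R\to\infty}\frac{\sqrt s}{R}\,h_W\Big(\frac R{\sqrt s},0,Rv\Big),
$$
which is concave in $s$ by \eqref{h3}. Since $\overline L_W$ is convex, it is continuous at $0$. So $\overline L_W\in\mathcal C$.

Let $L\in\mathcal C$ and $v_1,\dots,v_k\in\mathbb Q^N$. It is enough to make $\overline L_W(v_i)$ arbitrarily close to $L(v_i)$ for all $i\le k$. Fix an integer $T\ge1$ with $Tv_i\in\Z^N$ for all $i$, and let $x_0$ be the center of $\Omega=(0,1)^N$. Each path $x_0+tv_i$, $0\le t\le T$, meets $\partial\Omega+\Z^N$ at finitely many times. For small $\delta>0$, remove the open $\delta$-neighborhoods of these times and of $0$ and $T$. The remaining pieces, translated by integer vectors, are compact segments in $\Omega$. Link all of them into a single curve $\gamma$ in $\Omega$.

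Apply Proposition~\ref{prop constr} with $\eps\le\delta$ smaller than the distance from $\gamma$ to $\partial\Omega$. Near $\partial\Omega$ we have $V=M$ and $\Phi(x)=x$. We extend $V$ and $\Phi(x)-x$ periodically from $\Omega$, keeping the same names. Property c) persists, because it is local and $L$ does not depend on $x$. By Jensen's inequality,
\begin{equation}\label{jensen}
S\,L\Big(\frac{\Phi(y)-\Phi(x)}{S}\Big)\le(1+\eps)\,h_V(S,x,y)\qquad\forall S>0,\ x,y\in\R^N.
\end{equation}

There is a smooth periodic potential $W\le V+\eps$ such that
\begin{equation}\label{VW}
h_V(1,x,y)\le(1+\eps)\,h_W(1,x,y)+\eps\qquad\forall x,y\in\R^N.
\end{equation}
Indeed, if $|x-y|^2\ge M/\eps$, this holds for every potential $W$ by \eqref{h1}. The other pairs form a bounded set modulo $\Z^N$, so Proposition~\ref{prop smooth} applies to them. Cutting a path into unit time intervals, we deduce from \eqref{VW} that $h_V(S,x,y)\le(1+\eps)h_W(S,x,y)+\eps S$ for integer $S$. We insert this in \eqref{jensen}, take $y=x+Sv$, and let $S\to\infty$. The result is
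$$
L(v)\le(1+\eps)^2\,\overline L_W(v)+\eps(1+\eps)\qquad\forall v\in\R^N.
$$

For the opposite bound, translate back the pieces of $z$ that correspond to $v_i$. On the removed time intervals, join them to one another, and to $x_0$ and $x_0+Tv_i$, by segments. Since $\eps\le\delta$, these segments have speed at most $|v_i|+1$. By property b),
$$
h_W(T,x_0,x_0+Tv_i)\le T\,L(v_i)+C\delta,
$$
with $C$ independent of $\delta$. Periodicity and \eqref{h2} give $\overline L_W(v_i)\le L(v_i)+C\delta/T$. Letting $\delta\to0$ finishes the proof.
\qed

\medskip\noindent{\bf Proof of Theorem~\ref{thm per}.}
Proposition~\ref{prop per} shows that a) and b) are equivalent.

Assume b). The bounds in c) follow from \eqref{bounds}. By \eqref{parabola}, and the equality there for $r=1$,
$$
H(p)=\sup_v\,\sup_{r\in\R}\big\{r\,p\cdot v-r^2(|v|^2+b(v)^2)-c(v)\big\}.
$$
The inner supremum is $\frac14(p\cdot v)^2/(|v|^2+b(v)^2)-c(v)$ if $v\ne0$, and $-c(0)$ if $v=0$. So c) holds.

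Assume c). Then $H$ is convex and even, and $L=H^*$ is convex, even and satisfies \eqref{bounds}. Let $\mathcal S$ be the set of pairs $(Q,c)$ such that $Q$ is a nonnegative quadratic form, $c\le M$ and $Q-c\le H$. The last inequality forces $Q(p)\le\frac14|p|^2$ and $c\ge0$, so $\mathcal S$ is compact and convex. Any minorant $Q-c$ with $c>M$ lies below $\frac14|p|^2-M$, which comes from a pair in $\mathcal S$. Hence $H=\max_{\mathcal S}(Q-c)$.

The expression $p\cdot v-Q(p)+c$ is concave in $p$ and affine in $(Q,c)$. The minimax theorem \cite{Si} therefore gives
$$
L(v)=\min_{(Q,c)\in\mathcal S}\big\{Q^*(v)+c\big\}.
$$
Since $Q^*(\sqrt s\,v)=s\,Q^*(v)$ for $s>0$ and $L$ is continuous, \eqref{adm} holds. This proves b).

To see that d) implies b), it is enough to check that every $\Lambda_V$ satisfies c). With $\phi=e^w$, equation \eqref{ev} reads
\begin{equation}\label{visc}
\tfrac14\Delta w+\tfrac14|p+\nabla w|^2-V=\Lambda_V(p).
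\end{equation}
Evaluating at the extrema of $w$ gives the bounds in c). The rest is Nadin's formula \cite{Na},
$$
\Lambda_V(p)=\max_{\zeta}\Big\{\frac14\min_\chi\int\zeta^2|p+\nabla\chi|^2-\int\Big(\frac14|\nabla\zeta|^2+V\zeta^2\Big)\Big\}.
$$
Here the integrals are over a period cell, $\zeta>0$ and $\chi$ are smooth and periodic, and $\int\zeta^2=1$. To verify it, multiply \eqref{visc} by $\zeta^2$ and integrate. This gives the expression in braces with $\chi=w-\log\zeta$ in place of the minimizer. That function is the minimizer when $\zeta^2$ is proportional to $\phi\phi^*$, where $\phi^*$ is the adjoint eigenfunction, since then $\operatorname{div}(\zeta^2(p+\nabla\chi))=0$. The minimum over $\chi$ is a nonnegative quadratic form in $p$, so $\Lambda_V$ satisfies c).

Finally, let $V$ be smooth and $\Z^N$-periodic. After a change of scale, \eqref{visc} for the potential $V(\cdot/R)$ becomes
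$$
\tfrac1{4R}\Delta w+\tfrac14|p+\nabla w|^2-V=\Lambda_{V(\cdot/R)}(p),\qquad w\ \ \Z^N\text{-periodic}.
$$
Written for $-w$, this is the viscous approximation of the cell problem at $-p$. Its ergodic constant converges to $\overline H_V(-p)=\overline H_V(p)$ as $R\to\infty$, by the standard vanishing viscosity limit; see \cite{Tr}. The convergence is locally uniform, because the functions are convex. Hence a) implies d).
\qed

\section{The one-dimensional case}\label{sec 1d}

Let $N=1$. Every sequence of potentials has a subsequence with two properties. First, it $\Gamma$-converges on $\R$ to a lower semicontinuous function $V_*$. Second, it generates a Young measure $(m_x)$, that is,
$$
g(V_n)\rightharpoonup\int g\,dm_x\quad\text{weakly-* in }L^\infty(\R),\qquad\forall g\in C([0,M]).
$$
If $V_*(x)>a$, then $V_n>a$ on a fixed neighborhood of $x$ for all large $n$. Hence $m_x$ is supported in $[V_*(x),M]$ for a.e.\ $x$, and for every $x$ after a change on a null set.

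\begin{lemma}\label{lemma 1d}
For a sequence with these two properties, $F_{V_n}$ $\Gamma$-converges to $F_L$, with $L$ given by \eqref{L1d}.
\end{lemma}

\noindent{\bf Proof.}
Let $h\in\K$ be a limit point of $h_{V_n}$, and pass to a subsequence converging to it. We will show that $L_h(x,v)=L(x,v)$ in two cases: when $v=0$, and when $x$ is a Lebesgue point of $y\mapsto\int g\,dm_y$ for all $g\in C([0,M])$. Almost every $x$ is such a point, and $u'=0$ a.e.\ on the preimage of a null set. So this gives $F_{L_h}=F_L$. The lemma then follows from Propositions~\ref{prop gamma} and \ref{prop repr} and the compactness of $\K$.

Put $I_\tau=[x-\tau|v|,x+\tau|v|]$ and let $\lambda>-V_*(x)$. For large $n$, the functions $\lambda+V_n$ have a common positive lower bound near $x$. Almost optimal curves for $h_{V_n}(2\tau,x-\tau v,x+\tau v)$ have length $O(\tau)$, so they stay in that neighborhood when $\tau$ is small. Along them, $|\gamma'|^2+V_n\ge2|\gamma'|\sqrt{\lambda+V_n}-\lambda$. Therefore
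$$
h_{V_n}(2\tau,x-\tau v,x+\tau v)\ge2\int_{I_\tau}\sqrt{\lambda+V_n}\,dy-2\tau\lambda .
$$
Let $n\to\infty$, divide by $2\tau$, and let $\tau\to0$. This gives $L_h(x,v)\ge L(x,v)$.

For the converse, choose $x_n\to x$ with $V_n(x_n)\to V_*(x)$. The constant curves $x_n$ give $L_h(x,0)\le V_*(x)=L(x,0)$. For $v\ne0$, the function
$$
\theta(\lambda)=|v|\int(\lambda+a)^{-1/2}\,dm_x(a),\qquad\lambda>-V_*(x),
$$
is continuous and decreases to $0$. Fix $\lambda$ with $\theta(\lambda)<1$, and cross $I_\tau$ with speed $\sqrt{\lambda+V_n}$. This takes the time $t_n=\int_{I_\tau}(\lambda+V_n)^{-1/2}dy$. As $\tau\to0$ we have $\lim_nt_n=2\tau(\theta(\lambda)+o(1))$, which is less than $2\tau$. Spend the remaining time at $x_n$, which lies in $I_\tau$ for large $n$. The action of this curve is
$$
2\int_{I_\tau}\sqrt{\lambda+V_n}\,dy-\lambda t_n+(2\tau-t_n)V_n(x_n).
$$
Passing to the limit as before,
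$$
L_h(x,v)\le L(x,v)+(1-\theta(\lambda))(\lambda+V_*(x)).
$$
As $\lambda$ decreases to $\inf\{\lambda>-V_*(x):\theta(\lambda)<1\}$, one of the last two factors tends to $0$ and the other stays bounded.
\qed

\medskip\noindent{\bf Proof of Theorem~\ref{thm 1d}.}
Necessity follows from Lemma~\ref{lemma 1d}. For sufficiency, we must show that every pair $V_*$, $(m_x)$ as in the theorem comes from a sequence of potentials. Let $\{\cdot\}$ denote the fractional part, and set
$$
V_n(x)=\min\big\{a\ge V_*(x):\ m_x([0,a])\ge\{nx\}\big\}.
$$
Up to a null set, $V_n(x)\le a$ exactly when $\{nx\}\le m_x([0,a])$. The indicator of this set converges weakly-* to $m_x([0,a])$, as one sees by approximating the latter function uniformly by simple functions. So $V_n$ generates $(m_x)$.

Now choose a countable set $X_0$ such that $\{(x,V_*(x)):x\in X_0\}$ is dense in the graph of $V_*$, and redefine $V_n=V_*$ on $X_0$. The Young measure does not change. Since $V_n\ge V_*$, with equality on $X_0$, the sequence $V_n$ $\Gamma$-converges to $V_*$. Lemma~\ref{lemma 1d} applies.
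\qed

\begin{remark}\rm
Formula \eqref{L1d} gives $L(x,v)\ge V_*(x)+2|v|\int\sqrt{a-V_*(x)}\,dm_x(a)$. So either $L(x,\cdot)$ has a corner at $0$, or $L(x,v)=v^2+V_*(x)$. The Legendre transform of $\max\{p^2/16,\,p^2/4-M\}$ is convex and admissible, but it equals $4v^2$ near $0$. Thus Theorem~\ref{thm main} fails for $N=1$.
\end{remark}

\appendix
\section{Tangents at common points of two curves}\label{app}

\noindent{\bf Proof of Lemma~\ref{lemma tangent}.}
For an absolutely continuous curve $\alpha$ and a measurable set $A$, the area formula \cite{Fe} reads
$$
\int_A|\alpha'|\,dt=\int\#\big(A\cap\alpha^{-1}(x)\big)\,d\mathcal H^1(x).
$$
It shows that $\alpha(\{\alpha'=0\})$ lies in a Borel set $\Sigma$ with $\mathcal H^1(\Sigma)=0$. Applied to $\omega$, it shows that $\omega'=0$ a.e.\ on $\omega^{-1}(\Sigma)$. This settles the case $\alpha'(t)=0$.

Consider next the pairs $(t,\tau)$ such that $\alpha(t)=\omega(\tau)$ and the derivatives $\alpha'(t)$, $\omega'(\tau)$ exist and are linearly independent. For such a pair,
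$$
\alpha(t+s)-\omega(\tau+s')=s\,\alpha'(t)-s'\omega'(\tau)+o(|s|+|s'|),
$$
which does not vanish for small $(s,s')\ne(0,0)$. These pairs are therefore isolated, and so countable. Discard the corresponding values of $\tau$, and those at which $\omega$ is not differentiable. In the remaining cases $\alpha'(t)\ne0$ and the two derivatives are linearly dependent, so $\omega'(\tau)$ is a multiple of $\alpha'(t)$.
\qed

\end{document}
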